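\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title[Productively Lindel\"of spaces without $\CH$]{Countable powers of productively Lindel\"of spaces without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An old question of Michael is whether the countable power of a productively Lindel\"of space has to be Lindel\"of. In 1988, Alster used the Continuum Hypothesis to give an affirmative answer for spaces of weight at most $\omega_1$. We prove this result in $\ZFC$. In fact, if $X$ is any productively Lindel\"of space, then every cover of $X^\omega$ by $\omega_1$ basic open sets has a countable subcover. This also removes the Continuum Hypothesis from results of Burton and Tall and of Tall and Tsaban. For spaces of countable tightness, it reduces Michael's question to the separable case, which generalizes a theorem of Medini and Zdomskyy. The proof works at every successor cardinal, and answers a question of Duanmu, Tall and Zdomskyy for all spaces of weight less than $\omega_\omega$.
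\end{abstract}

\maketitle

\section{Introduction}

A space whose product with every Lindel\"of space is Lindel\"of is called \emph{productively Lindel\"of}, and a space whose countable power is Lindel\"of is called \emph{powerfully Lindel\"of}. The remaining definitions are collected in Section 2. Every $\sigma$-compact regular space has both properties, and this article is about the following question (see \cite{przymusinski}, \cite{alster} and \cite[Problem 1.2]{tall}).

\begin{question}[Michael]\label{qmichael}
Is every productively Lindel\"of space powerfully Lindel\"of?
\end{question}

The central positive result is \cite[Theorem 2]{alster}.

\begin{theorem}[Alster]\label{atheorem}
Under $\CH$, every productively Lindel\"of space of weight at most $\omega_1$ is powerfully Lindel\"of.
\end{theorem}

Still under $\CH$, the hypothesis on the weight of the space $X$ was later replaced by $\ell(X^\omega)\leq\omega_1$ (Burton and Tall \cite{burtontall}), by $|X|\leq\omega_1$ or sequentiality (Tall and Tsaban \cite{talltsaban}), and by countable tightness (Medini and Zdomskyy \cite{medinizdomskyy}). Each of these results can be derived from Theorem \ref{atheorem}.

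Alster's proof goes through a covering property that now bears his name, and that is equivalent to $\sigma$-compactness for metrizable spaces. Therefore, that route can only be followed if $\omega^\omega$ is not productively Lindel\"of, that is, if there exists a \emph{Michael space}. No construction of such a space in $\ZFC$ is known. The closest earlier work that we are aware of is by Aurichi and Zdomskyy \cite[Section 3]{aurichizdomskyy}, who obtained a version of Alster's covering theorem from the existence of a Michael space.

We will work directly in the countable power, and show that no additional axiom is needed.

\begin{theorem}\label{intro}
Every productively Lindel\"of space of weight at most $\omega_1$ is powerfully Lindel\"of. More generally, if $X$ is productively Lindel\"of, then every cover of $X^\omega$ by at most $\omega_1$ basic open sets has a countable subcover.
\end{theorem}

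This is the case $\lambda=\omega$ of Theorem \ref{main}, which holds for every infinite cardinal $\lambda$ and involves no separation axioms. It follows that $\CH$ can also be dropped from the results on $\ell(X^\omega)\leq\omega_1$ and $|X|\leq\omega_1$ quoted above (see Corollary \ref{small}). Next, we will obtain two theorems of $\ZFC$ that turn into the main results of \cite{medinizdomskyy} when $\CH$ holds (see Theorems \ref{tight} and \ref{point}). They answer Question \ref{qmichael}, with no restriction on the weight, for subsets of Banach spaces in the weak topology and for spaces with a point-countable base. We do not know whether countable tightness alone is sufficient in $\ZFC$ (see Question \ref{qtight}). In the last section, we will apply the case of uncountable $\lambda$ to a question from \cite{duanmutallzdomskyy}.

\section{Notation and terminology}

Our reference for general topology is \cite{engelking}. Regularity is part of the definition of a Lindel\"of space, but no other separation axioms are assumed unless they are mentioned. A space is \emph{zero-dimensional} if it embeds in $2^J$ for some set $J$. We write $w(X)$ and $nw(X)$ for the weight and the network-weight of $X$. The \emph{Lindel\"of number} $\ell(X)$ is the smallest infinite cardinal $\lambda$ such that each open cover of $X$ can be reduced to one with at most $\lambda$ members. A space has \emph{countable tightness} if the closure of each subset $A$ is the union of the closures of the countable subsets of $A$. The \emph{basic open sets} of $X^\omega$ are the products $\prod_{i\in\omega}U_i$ of open subsets of $X$ in which only finitely many factors differ from $X$. A family of sets is \emph{point-$\omega_1$} if no point belongs to more than $\omega_1$ of its members.

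Given an infinite cardinal $\lambda$, we will call a space $X$ \emph{$\lambda$-productive} if $\ell(X\times Y)\leq\lambda$ for every zero-dimensional space $Y$ such that $\ell(Y)\leq\lambda$. This property is inherited by closed subspaces. Productively Lindel\"of spaces are $\omega$-productive, and so are the productively quasi-Lindel\"of spaces of \cite{medinizdomskyy}.

Elementary submodels (of a large enough $H(\theta)$) will only appear in Sections 6 and 7. Such a model $M$ is \emph{$\omega$-covering} if each countable subset of $M$ is contained in a countable element of $M$. By taking the union of an $\in$-chain of $\omega_1$ countable elementary submodels, one sees that every finite set is contained in an $\omega$-covering $M$ such that $|M|=\omega_1$ and $\omega_1\subseteq M$ (see \cite{dow}). Every element of such an $M$ that has size at most $\omega_1$ is a subset of $M$.

\section{Two consequences of productivity}

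Throughout Sections 3 and 4, we fix an infinite cardinal $\lambda$, we set $\kappa=\lambda^+$, and we assume that $X$ is a $\lambda$-productive subspace of $2^\kappa$. For $\beta<\kappa$, let $X_\beta=\{x\re\beta:x\in X\}$. Define the \emph{exit level} of $y\in 2^\kappa$ by
$$
e(y)=\min\big(\{\beta<\kappa:y\re\beta\notin X_\beta\}\cup\{\kappa\}\big).
$$
Thus, for $\beta<\kappa$, we have $e(y)>\beta$ if and only if $y\re\beta\in X_\beta$. Clearly, $e(x)=\kappa$ for every $x\in X$.

The productivity of $X$ will only be used through the next two lemmas, and the ideas behind both are known. Testing $X$ against a set of points that leave its projections at various levels is the method of \cite{alster} and \cite[Section 3]{aurichizdomskyy}. The second lemma is an argument of Michael \cite{michael} (see also \cite[Corollary 2.5]{aajt}), which was used in \cite{aurichizdomskyy} to find large compact subsets of the projections.

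\begin{lemma}\label{exit}
Let $Y$ be a zero-dimensional space such that $\ell(Y)\leq\lambda$, and let $f:Y\longrightarrow 2^\kappa\setminus X$ be continuous. Then there exists $\beta<\kappa$ such that $e(f(y))\leq\beta$ for every $y\in Y$. In particular, every point of $2^\kappa\setminus X$ has exit level less than $\kappa$.
\end{lemma}
\begin{proof}
The sets $\{(x,y)\in X\times Y:x\re\beta\neq f(y)\re\beta\}$ for $\beta<\kappa$ form an increasing open cover of $X\times Y$. Since $\ell(X\times Y)\leq\lambda$ and $\kappa=\lambda^+$ is regular, one of them is equal to $X\times Y$. The corresponding $\beta$ is as required. For the last statement, let $Y$ be a singleton.
\end{proof}

\begin{lemma}\label{compact}
Let $\beta<\kappa$ and $S\in[\kappa]^\kappa$. Assume that $a_\alpha\in X_\beta$ for each $\alpha\in S$. Then there exists a compact $C\subseteq X_\beta$ such that $|\{\alpha\in S:a_\alpha\in C\}|=\kappa$.
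\end{lemma}
\begin{proof}
Suppose that there is no such $C$. Let $S^+=S\cup\{\infty\}$ be the one-point compactification of the discrete space $S$, and consider the zero-dimensional space
$$
Y=\{(a_\alpha,\alpha):\alpha\in S\}\cup\big((2^\beta\setminus X_\beta)\times\{\infty\}\big)\subseteq 2^\beta\times S^+.
$$
We claim that $\ell(Y)\leq\lambda$. Let $\UU$ be an open cover of $Y$. Since $w(2^\beta)\leq\lambda$, there are a set $I$ of size at most $\lambda$, open sets $O_i\subseteq 2^\beta$ and finite sets $s_i\subseteq S$ for $i\in I$, such that $2^\beta\setminus X_\beta\subseteq\bigcup_{i\in I}O_i$ and each of the sets $Y\cap(O_i\times(S^+\setminus s_i))$ is contained in a member of $\UU$. Then $C=2^\beta\setminus\bigcup_{i\in I}O_i$ is a compact subset of $X_\beta$. A point of $Y$ that belongs to none of these sets has the form $(a_\alpha,\alpha)$, where $a_\alpha\in C$ or $\alpha\in\bigcup_{i\in I}s_i$. There are at most $\lambda$ such points, which proves the claim.

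Now consider the closed subspace
$$
D=\{(x,(a,t))\in X\times Y:x\re\beta=a\}
$$
of $X\times Y$. No point of $D$ satisfies $t=\infty$, while for each $\alpha\in S$ the points that satisfy $t=\alpha$ form a non-empty open subset of $D$. So $D$ can be partitioned into $\kappa$ non-empty open sets. This contradicts $\ell(X\times Y)\leq\lambda$.
\end{proof}

\section{Subspaces of Cantor cubes}

This section contains the main argument. Let $Q=(2^\kappa)^\omega$. For $\beta<\kappa$, define $p_\beta:Q\longrightarrow(2^\beta)^\omega$ by $p_\beta(z)=(z_n\re\beta:n\in\omega)$. The \emph{height} of $z\in Q$ is
$$
h(z)=\min\{e(z_n):n\in\omega\}.
$$
By Lemma \ref{exit}, we have $h(z)=\kappa$ if and only if $z\in X^\omega$. We will say that $F\subseteq Q$ is \emph{unbounded} if for every $\beta<\kappa$ there exists $z\in F$ such that $h(z)>\beta$.

Our aim is to show that every unbounded compact set meets $X^\omega$ (see Theorem \ref{meets}). The idea is to split a counterexample into countably many pieces, according to which coordinate exits first, and to dispose of these pieces one at a time. A piece with small Lindel\"of number is bounded by Lemma \ref{exit}, while a piece with large Lindel\"of number can be avoided altogether. We need three preliminary lemmas.

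\begin{lemma}\label{saturated}
Let $F\subseteq Q$ be compact, $\beta<\kappa$ and $T\subseteq(2^\beta)^\omega$. Then $\ell(F\cap p_\beta^{-1}[T])\leq\lambda$.
\end{lemma}
\begin{proof}
Fix a base $\BB$ for $(2^\beta)^\omega$ of size at most $\lambda$, and let $\UU$ be a cover of $F\cap p_\beta^{-1}[T]$ by open subsets of $Q$. Given $t\in T$, the compact set $F\cap p_\beta^{-1}(t)$ is covered by a finite $\VV\subseteq\UU$. The set $p_\beta[F\setminus\bigcup\VV]$ is compact and does not contain $t$, so there exists $B\in\BB$ such that $t\in B$ and $F\cap p_\beta^{-1}[B]\subseteq\bigcup\VV$. By choosing one such $\VV$ for each $B$ that arises in this way, we obtain a subcover of size at most $\lambda$.
\end{proof}

\begin{lemma}\label{push}
Let $F\subseteq Q$ be compact and unbounded, $\beta<\kappa$ and $n\in\omega$. Then there exists a compact unbounded $F'\subseteq F$ such that $e(z_n)>\beta$ for every $z\in F'$.
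\end{lemma}
\begin{proof}
For each $\alpha\in\kappa\setminus\beta$, pick $z^\alpha\in F$ such that $h(z^\alpha)>\alpha$. Then $z^\alpha_n\re\beta\in X_\beta$. By Lemma \ref{compact}, some compact $C\subseteq X_\beta$ contains $z^\alpha_n\re\beta$ for $\kappa$ many $\alpha$. Set $F'=\{z\in F:z_n\re\beta\in C\}$.
\end{proof}

\begin{lemma}\label{accumulate}
Assume that $z^\alpha\in Q$ and $h(z^\alpha)>\alpha$ for every $\alpha<\kappa$. Then the compact set
$$
F'=\bigcap_{\gamma<\kappa}\cl(\{z^\alpha:\gamma\leq\alpha<\kappa\})
$$
is unbounded.
\end{lemma}
\begin{proof}
Let $\beta<\kappa$. Using Lemma \ref{compact} repeatedly, choose sets $\kappa\setminus\beta\supseteq S_0\supseteq S_1\supseteq\cdots$ of size $\kappa$ and compact sets $C_n\subseteq X_\beta$ such that $z^\alpha_n\re\beta\in C_n$ whenever $\alpha\in S_n$. The sets $\cl(\{z^\alpha:\alpha\in S_n\setminus\gamma\})$, for $n\in\omega$ and $\gamma<\kappa$, have the finite intersection property. Since $Q$ is compact, they have a common point $z$. Then $z\in F'$, and $z_n\re\beta\in C_n\subseteq X_\beta$ for every $n$. Hence $h(z)>\beta$.
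\end{proof}

\begin{lemma}\label{first}
Let $F\subseteq Q\setminus X^\omega$ be compact and unbounded, and let $n\in\omega$. Then there exist a compact unbounded $F'\subseteq F$ and $\beta<\kappa$ such that $h(z)\leq\beta$ whenever $z\in F'$ and $h(z)=e(z_n)$.
\end{lemma}
\begin{proof}
Define
$$
Y=\{z\in F:h(z)=e(z_n)\}.
$$
Since $h(z)<\kappa$ for every $z\in F$, the map $z\mapsto z_n$ sends $Y$ into $2^\kappa\setminus X$. So, if $\ell(Y)\leq\lambda$, we can take $F'=F$ and the ordinal $\beta$ given by Lemma \ref{exit}.

Now assume that $\ell(Y)>\lambda$. Fix a cover $\VV$ of $Y$ by open subsets of $Q$ that has no subcover of size at most $\lambda$. For $\gamma<\kappa$, let $Y_\gamma=\{z\in Y:h(z)\leq\gamma\}$, so that $Y=\bigcup_{\gamma<\kappa}Y_\gamma$. A point $z\in F$ belongs to $Y_\gamma$ if and only if there exists $\delta\leq\gamma$ such that
\begin{itemize}
\item $z_n\re\delta\notin X_\delta$, and
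\item $z_i\re\xi\in X_\xi$ for every $i\in\omega$ and $\xi<\delta$.
\end{itemize}
This condition depends only on $p_\gamma(z)$. Therefore $\ell(Y_\gamma)\leq\lambda$ by Lemma \ref{saturated}, and we can fix $\VV_\gamma\in[\VV]^{\leq\lambda}$ such that $Y_\gamma\subseteq\bigcup\VV_\gamma$.

For each $\alpha<\kappa$, the family $\bigcup_{\gamma\leq\alpha}\VV_\gamma$ has size at most $\lambda$, so there exists $z^\alpha\in Y$ that belongs to none of its members. In particular $z^\alpha\notin Y_\alpha$, which means that $h(z^\alpha)>\alpha$. Let $F'$ be the compact unbounded set given by Lemma \ref{accumulate}, and observe that $F'\subseteq F$. For each $\gamma<\kappa$, the open set $\bigcup\VV_\gamma$ contains no $z^\alpha$ with $\alpha\geq\gamma$, hence it is disjoint from $F'$. It follows that $F'\cap Y=\varnothing$, so we can take $\beta=0$.
\end{proof}

\begin{theorem}\label{meets}
Every compact unbounded subset of $Q$ meets $X^\omega$.
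\end{theorem}
\begin{proof}
Suppose that $F_0\subseteq Q\setminus X^\omega$ is compact and unbounded. We will construct compact unbounded sets $F_0\supseteq F_1\supseteq\cdots$ and ordinals $\beta_0\leq\beta_1\leq\cdots$ below $\kappa$ such that the following conditions hold for every $n\in\omega$ and $z\in F_{n+1}$.
\begin{enumerate}
\item If $h(z)=e(z_n)$ then $h(z)\leq\beta_n$.
\item $e(z_i)>\beta_n$ for every $i\leq n$.
\end{enumerate}
Given $F_n$, apply Lemma \ref{first} to obtain $F'\subseteq F_n$ and $\beta_n$, increasing $\beta_n$ if necessary so that $\beta_m\leq\beta_n$ for every $m<n$. Condition (1) then holds on every subset of $F'$. Starting from $F'$, apply Lemma \ref{push} with $\beta=\beta_n$ once for each coordinate $i\leq n$. This yields $F_{n+1}\subseteq F'$ satisfying condition (2).

By compactness, there exists $z\in\bigcap_{n\in\omega}F_n$. Pick $n\in\omega$ such that $h(z)=e(z_n)$. Then $e(z_n)\leq\beta_n$ by (1), while $e(z_n)>\beta_n$ by (2). This is a contradiction.
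\end{proof}

\begin{corollary}\label{cube}
Let $\lambda$ be an infinite cardinal, and let $X$ be a $\lambda$-productive subspace of $2^{\lambda^+}$. Then $\ell(X^\omega)\leq\lambda$.
\end{corollary}
\begin{proof}
Let $\UU$ be a cover of $X^\omega$ by open subsets of $Q$, and set $F=Q\setminus\bigcup\UU$. By Theorem \ref{meets}, there exists $\beta<\kappa$ such that $h(z)\leq\beta$ for every $z\in F$. This means that
$$
X^\omega\subseteq p_\beta^{-1}[(X_\beta)^\omega]\subseteq\bigcup\UU.
$$
By Lemma \ref{saturated}, applied to the compact set $Q$, the set in the middle is covered by at most $\lambda$ members of $\UU$.
\end{proof}

\section{Arbitrary spaces}

We can now prove our main result. The passage from Cantor cubes to arbitrary spaces is due to Medini and Zdomskyy (see the proof of \cite[Lemma 6.1]{medinizdomskyy}, and also \cite[Lemma 1]{duanmutallzdomskyy}). We give the details because we need it for every $\lambda$. Elements of $2^J$ will be viewed as subsets of $J$, and we will write $s\up=\{y\in 2^J:s\subseteq y\}$ for $s\subseteq J$.

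\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal, and let $X$ be a $\lambda$-productive space. Then every cover of $X^\omega$ by at most $\lambda^+$ basic open sets has a subcover of size at most $\lambda$.
\end{theorem}
\begin{proof}
Let $\{U^\alpha:\alpha<\lambda^+\}$ be such a cover, where $U^\alpha=\prod_{i\in\omega}U^\alpha_i$. Set $J=\lambda^+\times\omega$. For $x\in X$, let $\varphi(x)=\{(\alpha,i)\in J:x\in U^\alpha_i\}$, and define
$$
X^*=\bigcup_{x\in X}\varphi(x)\up\subseteq 2^J.
$$

First we check that $X^*$ is $\lambda$-productive. Let $Y$ be zero-dimensional with $\ell(Y)\leq\lambda$, and let $\WW$ be a cover of $X^*\times Y$ by open subsets of $2^J\times Y$. We may assume that $\WW$ is closed under finite unions. Let $(x,t)\in X\times Y$. Since $\varphi(x)\up$ is compact, there are $W\in\WW$ and open sets $O\supseteq\varphi(x)\up$ and $V\ni t$ such that $O\times V\subseteq W$. Since $\varphi(x)\up$ is the intersection of the directed family of compact sets $s\up$, where $s\subseteq\varphi(x)$ is finite, one of these satisfies $s\up\subseteq O$. The set $N(s)=\{x'\in X:s\subseteq\varphi(x')\}$ is an open neighborhood of $x$. As $X$ is $\lambda$-productive, at most $\lambda$ of the sets $N(s)\times V$ obtained in this way cover $X\times Y$. The corresponding sets $s\up\times V$ cover $X^*\times Y$, and each of them is contained in a member of $\WW$.

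Since $|J|=\lambda^+$, Corollary \ref{cube} gives $\ell((X^*)^\omega)\leq\lambda$. For $\alpha<\lambda^+$, let
$$
G^\alpha=\{y\in(X^*)^\omega:(\alpha,i)\in y_i\textrm{ for all }i\in\omega\}.
$$
If $U^\alpha_i=X$, then $(\alpha,i)$ belongs to every element of $X^*$. So only finitely many of the conditions defining $G^\alpha$ are non-trivial, and $G^\alpha$ is open. If $x\in U^\alpha$ and $y_i\supseteq\varphi(x_i)$ for each $i$, then $y\in G^\alpha$. Hence the sets $G^\alpha$ cover $(X^*)^\omega$, and there exists $A\in[\lambda^+]^{\leq\lambda}$ such that $\{G^\alpha:\alpha\in A\}$ is still a cover. Finally, a point $x\in X^\omega$ belongs to $U^\alpha$ exactly when $(\varphi(x_i):i\in\omega)\in G^\alpha$. Therefore $\{U^\alpha:\alpha\in A\}$ covers $X^\omega$.
\end{proof}

Together with Theorem \ref{main}, the next corollary establishes Theorem \ref{intro}.

\begin{corollary}\label{small}
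Let $X$ be an $\omega$-productive space. Each of the following conditions implies that $\ell(X^\omega)=\omega$.
\begin{enumerate}
\item $\ell(X^\omega)\leq\omega_1$.
\item $nw(X)\leq\omega_1$ (for example, $w(X)\leq\omega_1$ or $|X|\leq\omega_1$).
\item $X$ is the union of at most $\omega_1$ compact subspaces.
\end{enumerate}
\end{corollary}
\begin{proof}
It is enough to consider covers $\UU$ of $X^\omega$ by basic open sets. By Theorem \ref{main}, we only have to find a subcover of size at most $\omega_1$. This is immediate in case (1), and it follows from $nw(X^\omega)\leq\omega_1$ in case (2).

In case (3), let $\KK$ be a cover of $X$ by at most $\omega_1$ compact sets. For each finite sequence $K_0,\ldots,K_n$ from $\KK$ such that $K_0\times\cdots\times K_n\times X\times X\times\cdots$ is covered by a finite subfamily of $\UU$, choose such a subfamily. We claim that the union of the chosen subfamilies covers $X^\omega$. Given $x\in X^\omega$, pick $K_i\in\KK$ such that $x_i\in K_i$ for each $i$. Finitely many members of $\UU$ cover $\prod_{i\in\omega}K_i$, and there exists $n$ such that none of them restricts a coordinate $i>n$. Hence a subfamily was chosen for $K_0,\ldots,K_n$, and it covers $x$.
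\end{proof}

The factors do not have to be equal.

\begin{corollary}\label{products}
The product of countably many productively Lindel\"of spaces of network-weight at most $\omega_1$ is Lindel\"of.
\end{corollary}
\begin{proof}
The topological sum $X$ of these spaces is productively Lindel\"of and $nw(X)\leq\omega_1$. Their product is homeomorphic to a closed subspace of $X^\omega$.
\end{proof}

\section{Countable tightness}

In this section and the next, we follow the reflection arguments of \cite{medinizdomskyy}. The models used there are closed under countable sequences, hence they have size at least $\cccc$. In order to apply Theorem \ref{main}, we replace them with $\omega$-covering models of size $\omega_1$.

\begin{lemma}\label{reflect}
Let $(X,\tau)$ be an $\omega$-productive space, and let $\UU$ be a cover of $X^\omega$ by basic open sets. Let $M$ be an $\omega$-covering elementary submodel of size $\omega_1$ that contains $(X,\tau)$ and $\UU$, and set $Z=\cl(X\cap M)$. If $\UU\cap M$ covers $Z^\omega$, then $\UU$ has a countable subcover.
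\end{lemma}
\begin{proof}
The space $Z$ is $\omega$-productive, and the traces of the members of $\UU$ on $Z^\omega$ are basic open sets. By Theorem \ref{main}, some countable $\VV\subseteq\UU\cap M$ covers $Z^\omega$. Since $M$ is $\omega$-covering, there is a countable $\VV'\in M$ such that $\VV\subseteq\VV'\subseteq\UU$. If $\VV'$ did not cover $X^\omega$, then by elementarity it would miss a point of $X^\omega\cap M$. This is impossible, because $X^\omega\cap M\subseteq Z^\omega$.
\end{proof}

\begin{theorem}\label{tight}
Let $(X,\tau)$ be an $\omega$-productive space of countable tightness. Assume that $\ell(\cl(A)^\omega)\leq\omega_1$ for every countable $A\subseteq X$. Then $\ell(X^\omega)=\omega$.
\end{theorem}
\begin{proof}
Let $\UU$ be a cover of $X^\omega$ by basic open sets. Take $M$ and $Z$ as in Lemma \ref{reflect}, with $\omega_1\subseteq M$, and let $z\in Z^\omega$. By countable tightness, there is a countable $A\subseteq X\cap M$ such that $z\in\cl(A)^\omega$. Since $M$ is $\omega$-covering, we can enlarge $A$ so that $A\in M$. By assumption and elementarity, $M$ contains a family $\WW\in[\UU]^{\leq\omega_1}$ that covers $\cl(A)^\omega$. Then $\WW\subseteq M$, so $z$ belongs to a member of $\UU\cap M$. Now apply Lemma \ref{reflect}.
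\end{proof}

Separable regular spaces have weight at most $\cccc$. So, under $\CH$, every regular space satisfies the assumption on countable subsets in Theorem \ref{tight}, and we recover \cite[Theorem 4.3]{medinizdomskyy}. In $\ZFC$, we obtain the following two corollaries.

\begin{corollary}\label{separable}
A productively Lindel\"of space of countable tightness is powerfully Lindel\"of if and only if all of its separable closed subspaces are.
\end{corollary}

\begin{corollary}\label{cp}
Let $X$ be a productively Lindel\"of space. Assume that $X$ embeds in $C_p(K)$ for some compact Hausdorff space $K$ (for example, that $X$ is a subset of a Banach space in the weak topology). Then $X$ is powerfully Lindel\"of.
\end{corollary}
\begin{proof}
The space $C_p(K)$ has countable tightness, and the closure of each of its countable subsets has a countable network (see \cite[Chapter II]{arhangelskii}). Both properties pass to subspaces, so Theorem \ref{tight} applies.
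\end{proof}

By Corollary \ref{separable}, the problem of eliminating $\CH$ altogether from \cite[Theorem 4.3]{medinizdomskyy} is equivalent to the following question, which we have not been able to answer.

\begin{question}\label{qtight}
Is it provable in $\ZFC$ that every separable productively Lindel\"of space of countable tightness is powerfully Lindel\"of?
\end{question}

\section{Point-$\omega_1$ families}

Under $\CH$, the following is \cite[Theorem 7.2]{medinizdomskyy}.

\begin{theorem}\label{point}
Let $(X,\tau)$ be an $\omega$-productive space. Then every point-$\omega_1$ cover of $X^\omega$ by basic open sets has a countable subcover.
\end{theorem}
\begin{proof}
Let $\UU$ be such a cover. Take $M$ and $Z$ as in Lemma \ref{reflect}, with $\omega_1\subseteq M$. Let $z\in Z^\omega$, and pick $U=\prod_{i\in\omega}U_i\in\UU$ such that $z\in U$. Each $U_i$ meets $X\cap M$, and all but finitely many of them are equal to $X$. So $U$ contains an eventually constant sequence $x$ of points of $X\cap M$, and such a sequence belongs to $M$. The family $\{V\in\UU:x\in V\}$ is an element of $M$ of size at most $\omega_1$, hence a subset of $M$. Thus $U\in M$. This shows that $\UU\cap M$ covers $Z^\omega$, so Lemma \ref{reflect} applies.
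\end{proof}

\begin{corollary}\label{base}
Every productively Lindel\"of space with a point-$\omega_1$ base is powerfully Lindel\"of.
\end{corollary}
\begin{proof}
If $\BB$ is a point-$\omega_1$ base for $X$, then the basic open sets with all factors in $\BB\cup\{X\}$ form a point-$\omega_1$ base for $X^\omega$.
\end{proof}

By \cite[Corollary 7.5]{medinizdomskyy}, a point-$\cccc$ base forces a Lindel\"of space to have weight at most $\cccc$. When $\CH$ fails, the analogous statement for $\omega_1$ is false. Indeed, by isolating the points of a Bernstein subset of the real line, one obtains a Lindel\"of space of weight $\cccc$ with a point-countable base.

\section{On a question of Duanmu, Tall and Zdomskyy}

In this section, as in \cite{duanmutallzdomskyy}, all spaces are Tychonoff. A space $X$ is \emph{L-productive} if $\ell(X\times Y)\leq\ell(Y)$ for every space $Y$. Such a space is $\lambda$-productive for every infinite $\lambda$. Duanmu, Tall and Zdomskyy asked whether L-productive spaces are powerfully Lindel\"of (see \cite[Problem 2]{duanmutallzdomskyy}). They proved this for spaces of weight at most $\omega_2$ that satisfy an additional cardinal restriction, assuming $\CH$ and $2^{\omega_1}=\omega_2$ (see \cite[Theorem 8]{duanmutallzdomskyy}). Neither the additional restriction nor the assumptions on cardinal arithmetic are needed.

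\begin{theorem}\label{finite}
Let $1\leq n<\omega$. Assume that $X$ is $\omega_k$-productive for every $k<n$, and that $\ell(X^\omega)\leq\omega_n$. Then $X$ is powerfully Lindel\"of.
\end{theorem}
\begin{proof}
A cover of $X^\omega$ by basic open sets has a subcover of size at most $\omega_n$. Apply Theorem \ref{main} successively with $\lambda=\omega_{n-1},\ldots,\omega_0$.
\end{proof}

\begin{corollary}\label{lproductive}
Every L-productive space of weight less than $\omega_\omega$ is powerfully Lindel\"of.
\end{corollary}

\begin{corollary}
Assume that $\cccc<\omega_\omega$. Then every L-productive space of countable tightness is powerfully Lindel\"of.
\end{corollary}
\begin{proof}
The separable closed subspaces of such a space are L-productive and have weight at most $\cccc$. Apply Corollaries \ref{lproductive} and \ref{separable}.
\end{proof}

\end{document}
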